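\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\T}{{\bf T}}

\title{CARTAN SUBALGEBRAS AND INTERTWINING OPERATORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of J.~Renault, which extends one of A.~Kumjian, identifies Cartan pairs of C$^*$-algebras with twisted essentially principal \'etale groupoids. I give a short proof in which the twist is a groupoid of unitary operators intertwining the GNS representations defined by the conditional expectation. Its product is composition, and the isomorphism with the groupoid C$^*$-algebra amounts to writing operators as matrices in an orthonormal basis. The same basis gives the uniqueness of the twist. Separability is not required.
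\end{abstract}

\maketitle

\section{Introduction}

An operator becomes a matrix as soon as an orthonormal basis is chosen, and up to phases this choice is that of a diagonal subalgebra. One may ask which abelian subalgebras $B$ of an operator algebra $A$ provide coordinates in the same way, with a groupoid as the set of matrix indices. For von Neumann algebras, the answer was given by J.~Feldman and C.~Moore \cite{fm}. For C$^*$-algebras, A.~Kumjian \cite{kum} treated principal groupoids. J.~Renault \cite{ren:cartan} then proved that the Cartan pairs $(A,B)$ are exactly the pairs $(C^*_r(G,\Sigma),C_0(G^{(0)}))$, where $\Sigma$ is a twist over an essentially principal Hausdorff \'etale groupoid $G$, and that the pair determines $(G,\Sigma)$.

Renault's proof has many stages. Normalizers induce partial homeomorphisms, whose germs form $G$, and a second equivalence relation produces $\Sigma$. The topology of $\Sigma$ is glued from charts. Separate computations show that the evaluation map is well defined, injective, multiplicative, involutive and isometric. Uniqueness requires a description of all the normalizers in a groupoid algebra. A.~Raad \cite{raad} carries out this plan without separability. Other proofs, which aim at more general theorems, use Fell bundles over inverse semigroups \cite{be,km}, ultrafilters \cite{bclm} or linear functionals \cite{bfpr,pitts2}; see also \cite{ep}. In all the proofs for general Cartan pairs that I know, the groupoid law is built from the product of normalizers and has to be justified. Relating the product of $A$ to convolution is then a further step.

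Here an arrow is an operator. Each point $x$ of the spectrum of $B$, composed with the conditional expectation, gives a GNS space $H_x$ with cyclic vector $\xi_x$. We take for $\Sigma$ the unitary intertwiners $H_x\to H_y$ which send $\xi_x$ to the image of $\xi_y$ under a normalizer. They form a groupoid under composition. Two short lemmas show that the images of the cyclic vectors make up, modulo phases, an orthonormal basis of $H_y$. In this basis the GNS representation \emph{is} the regular representation of the twisted groupoid, so that products, adjoints and norms need no verification. Uniqueness holds because an orthonormal basis cannot be enlarged.

Several ingredients have earlier sources. The closest works are Renault's description of the twist of a C$^*$-diagonal through the dual groupoid \cite{ren:dual}, where the GNS representations are irreducible, and the eigenfunctionals of A.~Donsig and D.~Pitts \cite{dp}, which are carried beyond diagonals in \cite{bfpr,pitts2}. From these I take the weak$^*$ topology on the twist. The idea that normalizers give orthogonal or proportional GNS vectors belongs to Pitts's theory of compatible states \cite{pitts1}. Lemma~\ref{key} is a form of the known fact that $P(n)n^*\in B$ for a normalizer $n$ and the expectation $P$, which serves as an axiom in \cite{bclm}. Lemma~\ref{move} expresses the known covariance of $P$. The formula for the evaluation map is Kumjian's, and Renault's proof of the W$^*$-algebraic theorem \cite{ren:w} also ends by identifying GNS representations. What I propose is the definition of the twist by intertwiners in the presence of isotropy, together with the short route through the whole theorem that it opens. None of the works just cited is needed in the proofs.

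Section 2 fixes the notation for groupoid C$^*$-algebras and recalls why they give Cartan pairs. Section 3 contains the two lemmas. In Section 4, I construct the twist, prove the theorem (Theorem~\ref{main}) and the uniqueness (Proposition~\ref{unique}), and check that the twist is the Weyl twist of \cite{ren:cartan}. Section 5 gives an example and some comments.

\section{Twisted groupoids and their C$^*$-algebras}

Let $G$ be a locally compact Hausdorff \'etale groupoid, with range and source maps $r,s$. Its unit space $X$ is open and closed in $G$. We put $G_y=s^{-1}(y)$ and $G'=\{\gamma: r(\gamma)=s(\gamma)\}$. We call $G$ \emph{essentially principal} (or effective) if the interior of $G'$ is $X$.

For second countable $G$, this is equivalent to the density of the units with trivial isotropy. Indeed, such units avoid the open set $s(\operatorname{int}(G')\setminus X)$, which gives one implication. For the other, cover $G\setminus X$ by countably many open bisections $S\subset G\setminus X$. Each set $s(S\cap G')$ is closed in $s(S)$ and has empty interior, so Baire's theorem applies.

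A \emph{twist} over $G$ is a central extension $\T\times X\to\Sigma\to G$ of topological groupoids in which the quotient map $\sigma\mapsto\dot\sigma$ is a locally trivial principal $\T$-bundle. A \emph{section} is a complex function on $\Sigma$ such that $f(z\sigma)=\bar zf(\sigma)$ for $z\in\T$. Its support is viewed as a subset of $G$. The continuous sections with compact support form a $*$-algebra $C_c(G,\Sigma)$, with
$$f*g(\sigma)=\sum_{\dot\tau\in G_{s(\sigma)}}f(\sigma\tau^{-1})g(\tau),\qquad f^*(\sigma)=\overline{f(\sigma^{-1})}.$$

Let $\ell^2_y$ be the Hilbert space of sections on $\Sigma_y=s^{-1}(y)$ which are square-summable over $G_y$. Inner products are linear in the second variable. For $\sigma\in\Sigma_y$, let $\delta_\sigma\in\ell^2_y$ be equal to $1$ at $\sigma$ and to $0$ off $\T\sigma$. Then $\delta_{z\sigma}=z\delta_\sigma$, and taking one $\sigma$ above each point of $G_y$ gives an orthonormal basis. The regular representation $\lambda_y(f)\xi=f*\xi$ has the matrix
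\begin{equation}\label{regular}
\langle\delta_\sigma,\lambda_y(f)\delta_\tau\rangle=f(\sigma\tau^{-1})\qquad(\sigma,\tau\in\Sigma_y).
\end{equation}
The reduced C$^*$-algebra $C^*_r(G,\Sigma)$ is the norm closure of the image of $C_c(G,\Sigma)$ under $\bigoplus_y\lambda_y$.

By \eqref{regular}, the reduced norm dominates the uniform norm. Hence every $a\in C^*_r(G,\Sigma)$ defines a continuous section vanishing at infinity, also written $a$. Formula \eqref{regular} passes to the limit, so this section determines the operator. The two norms agree on sections supported in an open bisection, since these act as weighted partial permutations of the basis. In particular $C_0(X)$ is a subalgebra of $C^*_r(G,\Sigma)$, and $C^*_r(G,\Sigma)$ is separable if $G$ is second countable.

\begin{defn}[\cite{kum,ren:cartan}]
Let $B$ be an abelian sub-C$^*$-algebra of a C$^*$-algebra $A$, and let
$$N=\{n\in A: nBn^*\subset B,\ n^*Bn\subset B\}$$
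be its set of \emph{normalizers}. We call $(A,B)$ a \emph{Cartan pair} if $B$ is maximal abelian and contains an approximate unit of $A$, the set $N$ generates $A$, and there is a faithful conditional expectation $P:A\to B$.
\end{defn}

The following is the easy direction of the correspondence, with its usual proof.

\begin{prop}[cf.\ \cite{ren:approach,ren:cartan}]\label{model}
The pair $(A,B)=(C^*_r(G,\Sigma),C_0(X))$ is a Cartan pair if and only if $G$ is essentially principal. Restriction to $X$ is a faithful conditional expectation onto $B$.
\end{prop}

\begin{proof}
For $a\in A$ and $b\in B$ we have
$$(ba)(\sigma)=b(r(\sigma))a(\sigma),\qquad (ab)(\sigma)=a(\sigma)b(s(\sigma)).$$
Thus functions in $C_c(X,[0,1])$ equal to $1$ on larger and larger compact sets form an approximate unit. If $f$ has compact support in an open bisection, then $fbf^*$ and $f^*bf$ are supported in $X$, so $f\in N$. Such sections span $C_c(G,\Sigma)$, by partitions of unity. The restriction map $P(a)(y)=\langle\delta_y,\lambda_y(a)\delta_y\rangle$ is a positive contractive $B$-bimodule projection onto $B$. It is faithful because $P(a^*a)(y)=\sum_{\dot\sigma\in G_y}|a(\sigma)|^2$.

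It remains to decide when $B$ is maximal abelian. An element $a$ commutes with $B$ exactly when the open set $\{\dot\sigma:a(\sigma)\ne0\}$ lies in $G'$. If $G$ is essentially principal, this set then lies in $X$, and $a=P(a)\in B$. If not, the nonempty open set $\operatorname{int}(G')\setminus X$ supports a nonzero element of $C_c(G,\Sigma)$, which commutes with $B$ and is not in $B$.
\end{proof}

\section{The analysis of the GNS representations}

Fix a Cartan pair $(A,B)$ and write $B=C_0(X)$. The set $N$ contains $B$ and is stable under products, adjoints and scalar multiples, so its linear span is dense in $A$. For $n\in N$, the approximate unit shows that $n^*n$ and $nn^*$ belong to $B$. Since $nn^*$ commutes with $B$,
\begin{equation}\label{slide}
b\,n\,(n^*n)=n\,(n^*bn)\qquad(b\in B).
\end{equation}

For $x\in X$, let $(H_x,\pi_x,\xi_x)$ be the GNS triple of the state $\omega_x(a)=P(a)(x)$. We write $a\eta$ for $\pi_x(a)\eta$. The representation $\bigoplus_x\pi_x$ is faithful because $P$ is. A vector $\eta$ in a representation of $A$ has \emph{weight} $x$ if $b\eta=b(x)\eta$ for all $b\in B$. The vector $\xi_x$ has weight $x$, since $\omega_x(ab)=\omega_x(a)b(x)$.

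\begin{lem}\label{key}
Let $n\in N$ and $x\in X$ satisfy $\omega_x(n)\neq0$. Then $nc\in B$ for some $c\in B$ with $c(x)=1$. Consequently $n\eta=\omega_x(n)\eta$ for every vector $\eta$ of weight $x$.
\end{lem}

\begin{proof}
Put $h=n^*n$ and $p=P(n)$, and let $b\in B$. Applying $P$ to \eqref{slide} gives $(bh-n^*bn)p=0$. This is a product of functions on $X$, so we may replace $p$ by $\bar p$. Therefore
$$b\,(nh\bar p)=n\,(n^*bn)\,\bar p=(nh\bar p)\,b .$$
As $B$ is maximal abelian, $nh\bar p\in B$. Since $h(x)\ge|p(x)|^2>0$, a scalar multiple of $h\bar p$ serves as $c$. Finally, $n\eta=nc\eta=(nc)(x)\eta$ and $(nc)(x)=\omega_x(nc)=\omega_x(n)$.
\end{proof}

\begin{cor}\label{expectation}
$P$ is the only conditional expectation of $A$ onto $B$.
\end{cor}

\begin{proof}
Let $Q$ be another one and let $n\in N$. The proof of the lemma did not use faithfulness. So if either $P(n)(x)$ or $Q(n)(x)$ is nonzero, then $nc\in B$ for some $c\in B$ with $c(x)=1$, and both numbers equal $(nc)(x)$. Thus $P=Q$ on $N$, hence on $A$.
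\end{proof}

\begin{lem}\label{move}
Let $n\in N$ and $y\in X$ be such that $\eta=n\xi_y$ is a unit vector. Then $\eta$ has a weight $x$, and there is a unique unitary $U:H_x\to H_y$ which intertwines $\pi_x$ with $\pi_y$ and sends $\xi_x$ to $\eta$.
\end{lem}

\begin{proof}
We have $n^*n(y)=1$. Applying \eqref{slide} to $\xi_y$ gives $b\eta=(n^*bn)(y)\eta$. Hence $b\mapsto(n^*bn)(y)$ is multiplicative. It takes the value $1$ at $nn^*$, so it is evaluation at a point $x$, which is the weight of $\eta$. As $nn^*(x)=1$, the same argument applies to the unit vector $\zeta=n^*\xi_x$. Its weight is $y$, because $(nbn^*)(x)=(n^*nbn^*n)(y)=b(y)$.

For $m\in N$, we claim that
$$\omega_x(m)=\omega_y(n^*mn).$$
If the left side is nonzero, Lemma~\ref{key} shows that it equals $\langle\eta,m\eta\rangle$, which is the right side. If the right side is nonzero, Lemma~\ref{key} shows that it equals $\langle\zeta,n^*mn\zeta\rangle$, which is the left side since $n\zeta=\xi_x$. This proves the claim.

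By density, $\eta$ defines the state $\omega_x$. It is cyclic because $n^*\eta=\xi_y$. The uniqueness of the GNS construction provides $U$.
\end{proof}

\section{The twist of a Cartan pair}

\begin{defn}
Let $\Sigma$ be the set of triples $\sigma=(x,U,y)$, where $x,y\in X$ and $U:H_x\to H_y$ is a unitary intertwining $\pi_x$ with $\pi_y$, such that the vector
$$\eta_\sigma=U\xi_x$$
belongs to $N\xi_y$. We put $r(\sigma)=x$, $s(\sigma)=y$ and
$$(x,U,y)(y,V,w)=(x,VU,w),\qquad (x,U,y)^{-1}=(y,U^*,x).$$
For $a\in A$, we define $\hat a(\sigma)=\langle\eta_\sigma,a\xi_y\rangle$.
\end{defn}

These operations preserve $\Sigma$: if $U\xi_x=m\xi_y$ and $V\xi_y=n\xi_w$, then
$$VU\xi_x=mn\xi_w,\qquad U^*\xi_y=U^*m^*m\xi_y=m^*\xi_x .$$
So $\Sigma$ is a groupoid, whose units $(x,1,x)$ we identify with the points of $X$. The circle acts freely and centrally by $z(x,U,y)=(x,zU,y)$, and we let $G=\Sigma/\T$. Note that $\hat a(z\sigma)=\bar z\hat a(\sigma)$.

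By Lemma~\ref{move}, $\sigma\mapsto\eta_\sigma$ is a bijection from $\Sigma_y$ onto the set of unit vectors in $N\xi_y$; the range of $\sigma$ is the weight of $\eta_\sigma$. For $n\in N$ and $y$ in the open set $D_n=\{y:n^*n(y)>0\}$, let $[n,y]\in\Sigma_y$ correspond to $n\xi_y/\|n\xi_y\|$. The computation above reads
\begin{equation}\label{product}
[m,x][n,y]=[mn,y],\qquad [n,y]^{-1}=[n^*,x]\qquad(x=r[n,y]).
\end{equation}
The definition of $\hat a$ gives, for $b\in B$,
\begin{equation}\label{evaluation}
\hat a(z[n,y])=\bar z\,\frac{P(n^*a)(y)}{\sqrt{n^*n(y)}},\qquad \widehat{ab}(\sigma)=\hat a(\sigma)\,b(s(\sigma)).
\end{equation}

\begin{prop}\label{basis}
The vectors $\eta_\sigma$, with one $\sigma$ chosen above each point of $G_y$, form an orthonormal basis of $H_y$. Moreover,
\begin{equation}\label{matrix}
\langle\eta_\sigma,a\eta_\tau\rangle=\hat a(\sigma\tau^{-1})\qquad(a\in A,\ \sigma,\tau\in\Sigma_y).
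\end{equation}
\end{prop}

\begin{proof}
Write $\tau=(x,V,y)$. Then $\eta_\sigma=V\eta_{\sigma\tau^{-1}}$ and $\eta_\tau=V\xi_x$, which gives \eqref{matrix}. By Lemma~\ref{key}, the vector $\eta_{\sigma\tau^{-1}}\in N\xi_x$ is orthogonal or proportional to $\xi_x$. Hence $\eta_\sigma\perp\eta_\tau$ unless $\sigma\in\T\tau$. The family is total because $N$ has dense span.
\end{proof}

We give $\Sigma$ the weakest topology making all the functions $\hat a$ continuous, and we give $G$ the quotient topology.

\begin{prop}\label{topology}
$G$ is a locally compact Hausdorff \'etale groupoid with unit space $X$, and $\Sigma$ is a twist over $G$. Both are second countable if $A$ is separable.
\end{prop}

\begin{proof}
For $n\in N$, consider the equivariant injection
$$\varphi_n:\T\times D_n\to\Sigma,\qquad \varphi_n(z,y)=z[n,y].$$
It is continuous by \eqref{evaluation}. By Proposition~\ref{basis}, its image is the open set $\{\hat n\ne0\}$. Its inverse is continuous, since on this set $\bar z=\hat n/|\hat n|$ and $b(y)=\widehat{nb}/\hat n$ for all $b\in B$. These charts cover $\Sigma$. Thus $\Sigma\to G$ is a locally trivial principal bundle, and $s$ maps the open set
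$$S_n=\{\dot\sigma:\hat n(\sigma)\neq0\}$$
homeomorphically onto $D_n$. For positive $b\in B$ we have $[b,y]=y$, so the charts $\varphi_b$ embed $\T\times X$ as an open subset of $\Sigma$.

By \eqref{product}, the product is continuous in the charts, both in $\Sigma$ and in $G$. Inversion is continuous because \eqref{matrix} gives $\hat a(\sigma^{-1})=\overline{\widehat{a^*}(\sigma)}$.

Let $\sigma=[n,y]$ and $\tau\notin\T\sigma$. If $s(\tau)=y$, then $\hat n$ vanishes at $\tau$ and not at $\sigma$. If $s(\tau)\neq y$, the same holds for $\widehat{nb}$, where $b(y)=1$ and $b(s(\tau))=0$. So the continuous functions $|\hat a|$ separate the points of $G$. Hence $G$ and $\Sigma$ are Hausdorff, and the charts show that they are locally compact.

Finally, $|\hat a|\le\|a\|$, so a countable dense subset of $A$ suffices to define the topology.
\end{proof}

\begin{thm}[Renault \cite{ren:cartan}]\label{main}
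Let $(A,B)$ be a Cartan pair and let $(G,\Sigma)$ be its twist. Then $G$ is essentially principal, and $a\mapsto\hat a$ is an isomorphism of $A$ onto $C^*_r(G,\Sigma)$ which maps $B$ onto $C_0(X)$.
\end{thm}

\begin{proof}
Let $A_c$ be the subspace of those $a\in A$ for which $\hat a$ has compact support. By \eqref{evaluation}, it contains $nb$ whenever $n\in N$ and $b\in C_c(D_n)$. Choose $b=g(n^*n)$, where $g:[0,\infty)\to[0,1]$ is continuous, vanishes near $0$ and equals $1$ on $[\varepsilon,\infty)$. Then $\|n-nb\|^2\le\varepsilon$. Hence $A_c$ is dense in $A$.

If $f\in C_c(G,\Sigma)$ is supported in $S_n$, then
\begin{equation}\label{local}
f=\widehat{nb},\qquad\text{where } b\in C_c(D_n),\quad b(y)=f([n,y])/\sqrt{n^*n(y)}.
\end{equation}
By partitions of unity, $a\mapsto\hat a$ maps $A_c$ onto $C_c(G,\Sigma)$.

Now identify $H_y$ with $\ell^2_y$ by $\eta_\sigma\mapsto\delta_\sigma$. Formulas \eqref{regular} and \eqref{matrix} say that $\pi_y(a)=\lambda_y(\hat a)$ for $a\in A_c$. So the faithful representation $\bigoplus_y\pi_y$ maps $A_c$ onto the image of $C_c(G,\Sigma)$ under $\bigoplus_y\lambda_y$. Taking closures, it maps $A$ isomorphically onto $C^*_r(G,\Sigma)$. By \eqref{matrix}, the section attached to the image of any $a\in A$ is $\hat a$.

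For $b\in B$, the section $\hat b(\sigma)=b(y)\langle\eta_\sigma,\xi_y\rangle$, where $y=s(\sigma)$, is supported in $X$ and equals $b$ there. Thus $B$ is mapped onto $C_0(X)$. Proposition~\ref{model} then shows that $G$ is essentially principal.
\end{proof}

By Corollary~\ref{expectation}, the twist $(G,\Sigma)$ depends only on the pair $(A,B)$. The next proposition therefore shows that two twisted essentially principal \'etale groupoids are isomorphic as soon as their Cartan pairs are.

\begin{prop}\label{unique}
Let $\Lambda$ be a twist over an essentially principal locally compact Hausdorff \'etale groupoid $K$ with unit space $X$. Then the twist $(G,\Sigma)$ of the Cartan pair $(C^*_r(K,\Lambda),C_0(X))$ is canonically isomorphic to $(K,\Lambda)$.
\end{prop}

\begin{proof}
Given $\sigma\in\Lambda_y$, choose $n\in C_c(K,\Lambda)$ supported in an open bisection, with $n(\sigma)=1$. Then $n\in N$ and $\lambda_y(n)\delta_y=\delta_\sigma$. In particular $\delta_y$ is cyclic, and we may take $(H_y,\pi_y,\xi_y)=(\ell^2_y,\lambda_y,\delta_y)$.

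Let $x=r(\sigma)$. Right translation $R_\sigma:\delta_\tau\mapsto\delta_{\tau\sigma}$ is a unitary from $\ell^2_x$ onto $\ell^2_y$. It is an intertwiner by \eqref{regular}, and it sends $\delta_x$ to $\delta_\sigma\in N\delta_y$. Thus $\iota(\sigma)=(x,R_\sigma,y)$ defines an injective $\T$-equivariant homomorphism from $\Lambda$ to $\Sigma$. It is onto by Proposition~\ref{basis}, since the vectors $\delta_\sigma$ already span a dense subspace of $\ell^2_y$.

We have $\hat a(\iota(\sigma))=a(\sigma)$. So $\iota$ is a homeomorphism, provided that the sections $a$ define the topology of $\Lambda$. They do: in a local trivialization $\T\times V$, the sections $f(z,\gamma)=\bar zg(\gamma)$ with $0\le g\in C_c(V)$ give the base of open sets $\{f\ne0,\ f/|f|\in O\}$, where $O$ is open in $\T$. Passing to the quotients by $\T$ gives the isomorphism of $K$ onto $G$.
\end{proof}

This completes the proof of the correspondence. To recover its exact form in \cite{ren:cartan}, we compare $(G,\Sigma)$ with the objects used there. For $n\in N$, the map $\alpha_n$ on $D_n$ is defined by
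$$(n^*bn)(y)=b(\alpha_n(y))\,n^*n(y)\qquad(b\in B).$$
The \emph{Weyl groupoid} is the groupoid of germs of these maps. The \emph{Weyl twist} is the set of pairs $(n,y)$ with $y\in D_n$, where $(m,y)$ and $(n,y)$ are identified if $mb=nb'$ for some $b,b'\in B$ with $b(y),b'(y)>0$. Its operations, its charts and its evaluation map are given by \eqref{product}, the maps $\varphi_n$ and \eqref{evaluation}. Hence only the two equivalence relations have to be compared.

\begin{prop}\label{weyl}
$\Sigma$ is the Weyl twist and $G$ is the Weyl groupoid of $(A,B)$.
\end{prop}

\begin{proof}
If $mb=nb'$ as above, then $m\xi_y$ is a positive multiple of $n\xi_y$, so $[m,y]=[n,y]$. Conversely, suppose that $[m,y]=[n,y]=\sigma$. Choose $f\in C_c(G,\Sigma)$ supported in $S_m\cap S_n$ with $f(\sigma)=1$. By \eqref{local}, $f=\widehat{mb}=\widehat{nb'}$ with $b(y),b'(y)>0$, and so $mb=nb'$.

The proof of Lemma~\ref{move} shows that $\alpha_n(y)=r[n,y]$. If $[m,y]$ and $[n,y]$ have the same image in $G$, then $\alpha_m=\alpha_n$ on the neighborhood $s(S_m\cap S_n)$ of $y$. Conversely, suppose that $\alpha_m=\alpha_n$ on an open neighborhood $V$ of $y$. The elements $[m,v]^{-1}[n,v]=[m^*n,v]$, for $v\in V$, project onto an open subset of $G$ contained in $G'$. This subset consists of units, so $[m,y]$ and $[n,y]$ have the same image in $G$. Finally, the germs of $\alpha_n$ over open subsets of $D_n$ form a base of the topology of germs, and they are exactly our open subsets of $S_n$.
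\end{proof}

Kumjian's case is singled out by the following consequence: $B$ has the unique extension property exactly when $G$ is principal.

\begin{cor}[cf.\ \cite{kum,ren:cartan}]
A point $x\in X$ extends to a unique state of $A$ if and only if the isotropy group of $G$ at $x$ is trivial.
\end{cor}

\begin{proof}
Suppose that the isotropy group is trivial. Let $\phi$ be a state extending $x$; its GNS vector has weight $x$. Let $n\in N$. If $\phi(n)\ne0$, then $x\in D_n$, and applying $\phi$ to \eqref{slide} gives $\alpha_n(x)=x$. Hence $[n,x]\in\T x$ and $\omega_x(n)\neq0$. So either $\phi(n)=\omega_x(n)=0$, or Lemma~\ref{key} applies and gives $\phi(n)=\omega_x(n)$. Thus $\phi=\omega_x$.

Conversely, suppose that $[n,x]\notin\T x$ has range $x$. Then $\xi_x$ and $n\xi_x$ are nonzero orthogonal vectors of weight $x$. The compression of $n$ to their span is not a scalar. Hence two unit vectors of this span define different states, and both extend $x$.
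\end{proof}

\section{An example and concluding remarks}

\subsection{Crossed products by the integers}
Let $A=C(X)\rtimes{\bf Z}$ come from a topologically free homeomorphism of a compact space $X$, and let $B=C(X)$. Every $H_x$ is a copy of $\ell^2({\bf Z})$. At an aperiodic point, $\pi_x$ is irreducible and its unitary self-intertwiners are the scalars. At a fixed point, $\pi_x(A)$ is generated by the bilateral shift, and the unitary self-intertwiners form the whole unitary group of $L^\infty(\T)$. The condition $U\xi_x\in N\xi_x$ retains only the scalar multiples of the powers of the shift, that is, the group $\T\times{\bf Z}$. This condition is what allows the point of view of \cite{ren:dual} to be kept when the states $\omega_x$ are not pure.

\subsection{Concluding remarks}
Each axiom of a Cartan pair has a visible r\^ole. The approximate unit puts $n^*n$ in $B$; Pitts \cite{pitts3} has shown that this axiom follows from the others. Maximality gives Lemma~\ref{key} and, at the very end, shows that $G$ is essentially principal. Regularity lets us pass from $N$ to $A$, and in particular makes the orthonormal family of Proposition~\ref{basis} complete. Faithfulness of $P$ is needed only for the injectivity of $\bigoplus_x\pi_x$. Germs occur only in Proposition~\ref{weyl}, which is a translation and is used neither for existence nor for uniqueness. That separability can be dropped was already known \cite{km,raad}.

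\end{document}
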